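\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\re}{\mathop{\rm Re}\nolimits}

\begin{document}
\title{\bf The Modified Bell Equation for Many Particles:\\ An Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localization of the detectors multiplies a spin correlation by a factor $g$.
Volovich bounded the values of $g$ for which the resulting two-particle
correlation comes from bounded classical processes, and asked which functions
of $n$ variables have such a representation. For every $n\geq4$ we answer this
question for all continuous functions of a sum of $n$ angles. In particular,
$g\cos(\alpha_1+\dots+\alpha_n)$ has a representation if and only if
$$
|g|\leq\gamma_n=\frac{2(2^n+1)\zeta(2n)}{\pi^n\zeta(n)}.
$$
Thus the threshold for four particles is $34/105$. These exact values replace
the known analytic and numerical bounds. For three particles we prove that the
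threshold is strictly larger than $\gamma_3=0.49132\dots$, although the
available numerical value agrees with $\gamma_3$ to five digits. The results
are applied to localized detectors and to noisy Greenberger--Horne--Zeilinger
states.
\end{abstract}

\tableofcontents

\section{Introduction}

A Bell experiment is carried out with detectors of finite size, which the
particles may miss. Volovich \cite{Vol} took this into account by keeping the
spatial factor of the wave function. The equation of Bell's theorem \cite{Bel}
then becomes
$$
g\cos(\alpha-\beta)=E\xi_\alpha\eta_\beta,\qquad |\xi_\alpha|\leq1,\quad
|\eta_\beta|\leq1,
$$
where $g$ is the probability that both particles are in their detectors.
Theorem 3 of \cite{Vol} says that this equation is solvable for $g\leq1/2$ and
unsolvable for $g>1/\sqrt2$. The same paper poses the problem of describing
the functions of $n$ variables which are expectations of products of $n$
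bounded processes.

For two particles the gap is closed by Krivine's theorem that the Grothendieck
constant of order two equals $\sqrt2$ \cite{Kri,AGT}: the threshold is
$1/\sqrt2$. If the directions range over the sphere, the threshold is the
reciprocal of the Grothendieck constant of order three; see \cite{PDQ} for the
current bounds. We add nothing to these two-particle results.

For $n$ particles in the Greenberger--Horne--Zeilinger (GHZ) state the equation
reads
\begin{equation}\label{main}
g\cos(\alpha_1+\dots+\alpha_n)=E\xi^{(1)}_{\alpha_1}\cdots\xi^{(n)}_{\alpha_n},
\qquad|\xi^{(j)}_\alpha|\leq1 .
\end{equation}
Let $g_n$ be the supremum of those $g$ for which it is solvable. The model of
\cite{Vol} extends directly and gives $g_n\geq2^{1-n}$. Upper bounds go back
to Mermin \cite{Mer}. \.Zukowski \cite{Zuk} used a continuum of settings to get
$g_n\leq2(2/\pi)^n$, see also \cite{NLWZ}. V\'ertesi and P\'al \cite{VP} showed
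that the three-particle GHZ state violates Bell inequalities at visibilities
below $1/2$.

The closest earlier work is that of Designolle, V\'ertesi and Pokutta
\cite{DVP}. For $3\leq n\leq10$ they computed the threshold when each observer
has $M$ settings forming a regular polygon. Such a value is an upper bound for
$g_n$, and multiplied by $\cos^n(\pi/2M)$ it is a lower bound. To our knowledge
these are the best bounds available, and $g_n$ has not been determined for any
$n\geq3$.

Here we determine $g_n$ for all $n\geq4$. More generally, we give a necessary
and sufficient condition for solvability when the cosine is replaced by an
arbitrary continuous periodic function. We also show that the restriction
$n\geq4$ cannot be removed.

Our classical model cancels unwanted harmonics by mixing dilated copies of one
correlation function. This device was used by Krivine \cite{Kri} and, for
simulating GHZ correlations with communication, by Branciard and Gisin
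\cite{BG}. Fourier coefficients of local strategies have been used to bound
Bell expressions in \cite{Zuk,Cai}. The main new ingredient is Theorem 3 below,
which shows that for $n\geq4$ a rotation invariant Bell inequality need only be
checked on square waves and constants.

\section{Bell's Theorem for Many Particles}

\subsection{Representation by Stochastic Processes}

Call a real continuous $2\pi$-periodic function $F$ {\it $n$-representable} if
on some probability space there are real random variables $\xi^{(j)}_\alpha$,
$1\leq j\leq n$, $0\leq\alpha<2\pi$, with $|\xi^{(j)}_\alpha|\leq1$ and
\begin{equation}\label{rep}
F(\alpha_1+\dots+\alpha_n)=E\xi^{(1)}_{\alpha_1}\cdots\xi^{(n)}_{\alpha_n}
\end{equation}
for all angles. No regularity in $\alpha$ is assumed. Put
\begin{equation}\label{gamma}
C_n=2\left(\frac2\pi\right)^n,\qquad
\gamma_n=C_n\prod_{p>2}\frac1{1+p^{-n}}
=\frac{2(2^n+1)\zeta(2n)}{\pi^n\zeta(n)},
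\end{equation}
where $p$ runs over primes. The last equality is Euler's product formula.

\medskip
{\bf Theorem 1.} Let $n\geq4$ and $g\geq0$. Eq.~(\ref{main}) has a solution if
and only if $g\leq\gamma_n$. For $n=2,3$ this condition is sufficient.
\medskip

Some values are listed below, next to \.Zukowski's bound $C_n$ and examples of
the polygon bounds of \cite{DVP}.
$$
\begin{array}{c|c|l|r}
n&C_n&\mbox{polygon bound}&\mbox{exact value }\gamma_n\\ \hline
4&0.32851&0.32493\ (M=20)&34/105\approx0.32381\\
5&0.20914&0.20872\ (M=18)&2\pi^5/(2835\,\zeta(5))\approx0.20820\\
6&0.13314&0.13422\ (M=16)&1382/10395\approx0.13295\\
7&0.08476&0.08569\ (M=12)&\approx0.08472
\end{array}
$$

Theorem 1 is a special case of a general criterion. Throughout the paper
{\it the letter $m$ denotes a positive odd integer}. We write
$$
\chi(m)=(-1)^{(m-1)/2},\qquad\sigma_m=\frac{\chi(m)}m,\qquad
\hat F(k)=\frac1{2\pi}\int_0^{2\pi}F(x)e^{-ikx}dx .
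$$
Given $F$, put $c_0=\hat F(0)$ and $c_k=(\pi/2)^n\hat F(k)$ for $k\geq1$. Define
numbers $r_q\geq0$ and angles $\theta_q$, $q=1,2,\dots$, by
\begin{equation}\label{rec}
c_k=\sum_{qm=k}r_q\,\sigma_m^n\,e^{im\theta_q},\qquad k\geq1 .
\end{equation}
The term with $m=1$ is $r_ke^{i\theta_k}$, so these equations can be solved one
after another. If $r_q=0$ we take $\theta_q=0$.

\medskip
{\bf Theorem 2.} Let $n\geq4$. The function $F$ is $n$-representable if and
only if
\begin{equation}\label{crit}
|c_0|+\sum_{q=1}^\infty r_q\leq1 .
\end{equation}
For $n=2,3$ this condition is sufficient. Whenever it holds, the processes can
be chosen with values $\pm1$.
\medskip

Both theorems are proved in Section 2.3. We shall use the numerical bounds
\begin{equation}\label{num}
\sum_{m\geq3}m^{-2}<0.234,\qquad\sum_{m\geq3}m^{-3}<0.052,\qquad
\sum_{m\geq3}m^{-4}<0.015 .
\end{equation}
The three sums equal $\pi^2/8-1$, $7\zeta(3)/8-1$ and $\pi^4/96-1$.

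\subsection{Rotation Invariant Bell Inequalities}

A {\it response function} is a measurable $2\pi$-periodic function $f$ with
values in $[-1,1]$. Put
$$
u_0(f)=\hat f(0),\qquad
u_k(f)=\frac\pi2\hat f(k)=\frac14\int_0^{2\pi}f(x)e^{-ikx}dx\quad(k\geq1).
$$
We have $|u_k(f)|\leq1$, because $\int_0^{2\pi}|\cos(kx+\theta)|\,dx=4$ for
$k\geq1$. Parseval's identity gives
\begin{equation}\label{pars}
A\,u_0(f)^2+\sum_{k\geq1}|u_k(f)|^2\leq A,\qquad A=\frac{\pi^2}8<1.234 .
\end{equation}
Let $s(x)={\rm sign}\cos x$, with ${\rm sign}\,0=1$. The square wave $s(qx)$ has
$u_{qm}=\sigma_m$, and its other coefficients vanish.

The necessity in Theorem 2 rests on the following inequality.

\medskip
{\bf Theorem 3.} Let $n\geq4$ and $-1\leq b_0\leq1$. Let $b_1,b_2,\dots$ be
complex numbers, only finitely many of them nonzero, such that
\begin{equation}\label{phi}
\Phi_q(\theta):=\re\sum_mb_{qm}\sigma_m^ne^{im\theta}\leq1
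\end{equation}
for all $q\geq1$ and all $\theta$. Then for any response functions
$f_1,\dots,f_n$
$$
B:=\re\sum_{k\geq0}b_kU_k\leq1,\qquad\mbox{where }\ U_k=\prod_{j=1}^nu_k(f_j).
$$

{\bf Proof of Theorem 3.} Take $q\geq1$ with $|b_q|$ maximal and $\theta$ with
$b_qe^{i\theta}=|b_q|$. Then (\ref{phi}) and (\ref{num}) give
$0.985|b_q|\leq1$. Hence $|b_k|\leq\beta:=1/0.985$ for all $k\geq0$. Suppose that
$B>1$.

{\it Step 1. One frequency dominates.} Put $w_k=|U_k|^{1/2}$. By the inequality
between the geometric and arithmetic means,
$w_k\leq\frac14\sum_{j=1}^4|u_k(f_j)|^2$. So (\ref{pars}) and $B>1$ give
$$
Aw_0+\sum_{k\geq1}w_k\leq A,\qquad\sum_{k\geq0}w_k^2>0.985 .
$$
Let $w=w_q$ be the largest of the $w_k$. Then $Aw>0.985$, so that $w>A/2$, and
$$
w^2+(A-w)^2>0.985 .
$$
The left side increases for $w\geq A/2$ and is less than $0.984$ at $w=0.95$.
Therefore $w>0.95$. If $q=0$, then
$$
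B\leq w^2+\beta A^2(1-w)^2\leq w+(1-w)=1 ,
$$
contrary to the assumption. So $q\geq1$.

Replacing $f_j(x)$ by $f_j(x+\tau_j)$ and $b_k$ by
$b_ke^{-ik(\tau_1+\dots+\tau_n)}$ preserves both $B$ and (\ref{phi}). We may
thus assume that $u_q(f_j)=1-\delta_j$ is real and positive for each $j$. Put
$P=U_q=w^2>0.9$ and $\Delta=\sum_j\delta_j$. From $P\leq e^{-\Delta}$ we get
\begin{equation}\label{delta}
\Delta<0.11,\qquad1-P\geq\Delta-\Delta^2/2\geq0.945\,\Delta .
\end{equation}

{\it Step 2. Each response function is close to the square wave.} Let $f$ be one
of the $f_j$ and $\delta=\delta_j$. Let $v_k$ be the coefficient $u_k$ of $s(qx)$,
and put $\varepsilon_k=u_k(f)-v_k$. We claim that for all $k\geq0$
\begin{equation}\label{stab}
|v_k\varepsilon_k|\leq\delta,\qquad|\varepsilon_k|^2\leq4.2\,\delta .
\end{equation}
Write $f(x)=s(qx)(1-h(x))$, where $0\leq h\leq2$. The real and imaginary parts of
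$u_q(f)=1-\delta$ give
\begin{equation}\label{mom}
\int_0^{2\pi}h(x)|\cos qx|\,dx=4\delta,\qquad
\int_0^{2\pi}h(x)s(qx)\sin qx\,dx=0 .
\end{equation}
If $\delta=0$, then $h=0$ almost everywhere and the claim is clear. Let
$\delta>0$.

Since $(m\pm1)/2$ are integers,
\begin{align*}
|e^{imy}-\cos y|&\leq\tfrac12|e^{imy}-e^{iy}|+\tfrac12|e^{imy}-e^{-iy}|\\
&=\left|\sin\tfrac{m-1}2y\right|+\left|\sin\tfrac{m+1}2y\right|\leq m|\sin y| .
\end{align*}
With $y=\pi/2-qx$ this becomes $|e^{-imqx}+i\chi(m)\sin qx|\leq m|\cos qx|$.
Using both equations (\ref{mom}) we find
$$
|\varepsilon_{qm}|=\frac14\left|\int_0^{2\pi}h(x)s(qx)
\left(e^{-imqx}+i\chi(m)\sin qx\right)dx\right|\leq m\delta .
$$
This proves the first bound in (\ref{stab}).

For the second, define $t\in(0,\pi/2)$ by $\delta=2(1-\cos t)$. Then
\begin{align*}
\int_0^{2\pi}h(x)(\sin t-|\cos qx|)\,dx
&\leq2\int_0^{2\pi}\max(\sin t-|\cos qx|,0)\,dx\\
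&=8t\sin t-4\delta .
\end{align*}
Together with (\ref{mom}) this gives $\int_0^{2\pi}h\leq8t$, and so
$|\varepsilon_k|\leq2t$ for every $k\geq0$. Finally
$t^2\leq4\tan^2(t/2)=\delta/(1-\delta/4)\leq1.05\,\delta$, which proves
(\ref{stab}).

{\it Step 3. The products are close to $v_k^n$.} By (\ref{stab}), for any $i,j$
and $k$,
$$
|u_k(f_i)u_k(f_j)-v_k^2|\leq\delta_i+\delta_j+4.2\sqrt{\delta_i\delta_j}
\leq3.1(\delta_i+\delta_j).
$$
By (\ref{pars}),
$\sum_{k\neq q}|u_k(f_j)|^2\leq A-(1-\delta_j)^2\leq0.234+2\delta_j$. Also
$\sum_{k\neq q}v_k^2\leq0.234$. Put
$$
D_l=\sum_{k\neq q}\Big|\prod_{j=1}^lu_k(f_j)-v_k^l\Big| .
$$
The identity $x_1x_2x_3x_4-v^4=(x_1x_2-v^2)x_3x_4+v^2(x_3x_4-v^2)$ gives
\begin{align*}
D_4&\leq3.1(\delta_1+\delta_2)(0.234+\delta_3+\delta_4)
+3.1\cdot0.234\,(\delta_3+\delta_4)\\
&\leq3.1\,(0.234+\Delta/4)(\delta_1+\dots+\delta_4)
\leq0.82\,(\delta_1+\dots+\delta_4).
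\end{align*}
For $4\leq l<n$, the bound $|u_k(f_{l+1})|\leq1$ and (\ref{stab}) give
$$
D_{l+1}\leq D_l+\delta_{l+1}\sum_{k\neq q}|v_k|^{l-1}\leq D_l+0.234\,\delta_{l+1}.
$$
Hence $D_n\leq0.82\,\Delta\leq0.87(1-P)$ by (\ref{delta}).

{\it Step 4. Conclusion.} Since $U_q=P$ and $v_q=1$,
\begin{align*}
B-P\Phi_q(0)&=\re\sum_{k\neq q}b_k(U_k-Pv_k^n)\\
&\leq\beta\big(D_n+0.015(1-P)\big)\leq\frac{0.885}{0.985}(1-P).
\end{align*}
As $\Phi_q(0)\leq1$, we obtain $B\leq1$. This contradiction completes the proof.

\subsection{Solution of the Modified Equation}

{\bf Proof of Theorem 2.} {\it Sufficiency.} Let $n\geq2$. Take
$\lambda_1,\dots,\lambda_{n-1}$ independent and uniform on the circle, and put
$\lambda_n=\theta-\lambda_1-\dots-\lambda_{n-1}$. For response functions $f_j$ the
convolution theorem gives
\begin{equation}\label{conv}
E\prod_{j=1}^nf_j(\alpha_j+\lambda_j)
=U_0+C_n\re\sum_{k\geq1}U_ke^{ik(\alpha+\theta)},\qquad\alpha=\sum_j\alpha_j .
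\end{equation}
This holds at every point, since both sides are continuous. In particular, for
$\theta=\theta_q$ the processes
\begin{equation}\label{model}
\xi^{(j)}_{\alpha_j}=s(q\alpha_j+\lambda_j)
\end{equation}
have the correlation $C_n\sum_m\sigma_m^n\cos m(q\alpha+\theta_q)$.

Assume (\ref{crit}). With probability $r_q$ use the processes (\ref{model}).
With probability $|c_0|$ use constants $\pm1$ whose product is ${\rm sign}\,c_0$.
With the remaining probability use independent fair signs. The resulting
correlation is a continuous function of $\alpha$. By (\ref{rec}) it has the same
Fourier coefficients as $F$, so it equals $F$.

{\it Necessity.} Let $n\geq4$ and fix $K$. We construct coefficients with
$|b_k|\leq1.1$ which satisfy (\ref{phi}) and have $\Phi_q(\theta_q)=1$ for all
$q\leq K$. Put $b_0={\rm sign}\,c_0$, and $b_k=0$ for $k>K$. For
$q=K,K-1,\dots,1$ in turn, define
$$
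R(\theta)=\re\sum_{m\geq3}b_{qm}\sigma_m^ne^{im\theta},\qquad
b_q=e^{-i\theta_q}\big(1-R(\theta_q)+iR'(\theta_q)\big).
$$
By induction and (\ref{num}),
$$
|b_q|\leq1+1.1(0.015+0.052)<1.1,\qquad|R''+R|\leq1.1\cdot0.234<1 .
$$
By construction $\Phi_q(\theta_q)=1$, $\Phi_q'(\theta_q)=0$ and
$\Phi_q''+\Phi_q=R''+R$. Hence for $|x|\leq\pi$
$$
\Phi_q(\theta_q+x)=\cos x+\int_0^x(R''+R)(\theta_q+y)\sin(x-y)\,dy
\leq\cos x+(1-\cos x)=1 .
$$
For $q>K$ we have $\Phi_q=0$. So Theorem 3 applies to these coefficients.

Now suppose that (\ref{rep}) holds. For $0\leq x<2\pi$ let $[x]$ be the largest
multiple of $2\pi/M$ not exceeding $x$. The random step functions
$f_j(x)=\xi^{(j)}_{[x]}$ are response functions, and
$$
E\prod_j\hat f_j(k)=\int_{[0,2\pi)^n}F([x_1]+\dots+[x_n])\,
e^{-ik(x_1+\dots+x_n)}\prod_j\frac{dx_j}{2\pi}.
$$
As $M\to\infty$ this tends to $\hat F(k)$, so $EU_k\to c_k$. Take the expectation
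in Theorem 3, pass to the limit in the finite sum, and use (\ref{rec}):
$$
1\geq\re\sum_{k=0}^Kb_kc_k=|c_0|+\sum_{q\leq K}r_q\Phi_q(\theta_q)
=|c_0|+\sum_{q\leq K}r_q .
$$
Since $K$ is arbitrary, (\ref{crit}) follows.

\medskip
{\bf Proof of Theorem 1.} Suppose that the $c_k$ are real. Then by induction
$e^{i\theta_q}=\pm1$, and so $e^{im\theta_q}=e^{i\theta_q}$. The sequence
$\sigma_m$ is completely multiplicative. Hence (\ref{rec}) is solved by means of
the M\"obius function $\mu$:
\begin{equation}\label{mob}
r_qe^{i\theta_q}=\sum_{km=q}c_k\,\mu(m)\sigma_m^n .
\end{equation}
For $F(\alpha)=g\cos\alpha$ the only nonzero coefficient is $c_1=g/C_n$. Thus
$r_q=(g/C_n)q^{-n}$ when $q$ is odd and squarefree, and $r_q=0$ otherwise.
Therefore
$$
\sum_qr_q=\frac g{C_n}\prod_{p>2}(1+p^{-n})=\frac g{\gamma_n},
$$
and Theorem 1 follows from Theorem 2.

\medskip
{\bf Remark 1.} If $n\geq4$ and $g>\gamma_n$, the contradiction already appears
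for finite $K$ and $M$. So the proof yields an explicit violated Bell inequality
with finitely many settings.

\section{Three Particles}

\subsection{The Threshold Exceeds $\gamma_3$}

The equality $g_n=\gamma_n$ fails for $n=2$, where $\gamma_2=2/3<1/\sqrt2$. For
$n=3$,
$$
\gamma_3=\frac{2\pi^3}{105\,\zeta(3)}=0.491320\dots
$$
The polygon values in \cite{DVP} are $0.49143$ for $M=22$ and, with a heuristic
search for the local bound, $0.49132$ for $M=224$. The lower bound obtained from
the latter polygon is less than $0.4913$, so Theorem 1 already improves it.
These numbers suggest that $g_3=\gamma_3$, but this is false.

\medskip
{\bf Theorem 4.} For $n=3$, Eq.~(\ref{main}) has a solution for some
$g>\gamma_3$.

\subsection{An Arithmetic Lemma}

Let $L(k)$ be the Liouville function, that is, $-1$ raised to the number of prime
factors of $k$ counted with multiplicity. We use the following theorem of Green
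and Tao \cite[Proposition 9.1]{GT}, whose hypotheses were established in
\cite{GT2,GTZ}. Let $\psi_1,\dots,\psi_r$, $r\geq1$, be fixed nonconstant affine
forms on $\mathbb{Z}^2$ with integer coefficients and pairwise nonproportional
linear parts. Then the sum of $L(\psi_1)\cdots L(\psi_r)$ over the lattice
points of a convex subset of $[-X,X]^2$ on which the forms are positive is
$o(X^2)$ as $X\to\infty$.

\medskip
{\bf Lemma.} For any positive integers $I$ and $Y$ there are positive odd
integers $q$ and $K$ such that

(a) $q$ is squarefree and has no prime factor $\leq Y$;

(b) $K>2qI$ and $q$ does not divide $K$;

(c) $\mu(K+2qj)=1$ whenever $|j|\leq I$ and $|1+2j|$ is squarefree.

\medskip
{\bf Proof of the Lemma.} We may increase $Y$ so that $Y>(2I+2)2^{2I+1}$. Put
$W=\prod_{p\leq Y}p^2$. For a large integer $X$ consider the $X^2$ pairs
$$
q=1+Wy,\quad K=1+Wz,\qquad X<y\leq2X,\quad(4I+2)X<z\leq(4I+3)X .
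$$
All of them satisfy $K>2qI$. The forms $K+2qj=1+2j+W(z+2jy)$, $|j|\leq I$, have
pairwise nonproportional linear parts. Expand the product
$\prod_j\frac12(1+L(K+2qj))$ and apply the theorem just quoted. It follows that
$L=1$ on all these forms for a proportion $2^{-2I-1}+o(1)$ of the pairs.

The $2I+2$ numbers $q$ and $K+2qj$ are $O(X)$. For a prime $p>Y$, each of them is
divisible by $p^2$ for a proportion at most $p^{-2}+1/X$ of the pairs, and only
primes $p=O(\sqrt X)$ can occur. So the pairs for which some such divisibility
holds form a proportion at most $(2I+2)/Y+o(1)$. Also, for each $y$ at most one
$z$ gives $q\mid K$.

By the choice of $Y$, for large $X$ there is a pair with $L=1$ on all the forms
which avoids these exceptions. For $p\leq Y$ we have $q\equiv1$ and
$K+2qj\equiv1+2j$ modulo $p^2$. So this pair satisfies (a), (b) and (c).

\subsection{Perturbation of the Square Waves}

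We shall open a gap of width $t$ at each jump of a square wave and fill it with
a rapid oscillation. The Lemma lets the oscillation gain a fixed multiple of
$t^2$, while on average the gaps cost less than that.

\medskip
{\bf Proof of Theorem 4.} Suppose that $g_3=\gamma_3$. In this proof the indices
$k,q,l$ are positive and odd.

{\it Step 1. A supporting functional.} Let ${\cal C}$ be the set of real
sequences $(c_k)\in\ell^1$ for which $C_3\sum_kc_k\cos k\alpha$ is
3-representable. This set is convex and symmetric. By Theorem 2 and (\ref{mob})
it contains a ball about zero. The point $c^*=(\gamma_3/C_3,0,0,\dots)$ lies on
its boundary. By the Hahn--Banach theorem there is a bounded real sequence
$(b_k)$ with $|\sum b_kc_k|\leq1$ on ${\cal C}$ and $\sum b_kc_k^*=1$.

Let $f_1,f_2,f_3$ be response functions with $f_j(x+\pi)=-f_j(x)$. Averaging
(\ref{conv}) with $\theta=0$ over a common change of sign of the $\alpha_j$
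shows that $(\re U_k)\in{\cal C}$. Hence
\begin{equation}\label{B3}
|B(f_1,f_2,f_3)|\leq1,\qquad B(f_1,f_2,f_3):=\sum_kb_k\re U_k .
\end{equation}
Put $a_k=\chi(k)b_k$ and $T_q=\sum_ma_{qm}m^{-3}$. Taking $f_j(x)=s(qx)$ gives
$|T_q|\leq1$. On the other hand,
$$
\sum_q\mu(q)q^{-3}T_q=a_1=\frac{C_3}{\gamma_3}=\sum_q\mu(q)^2q^{-3}.
$$
So $T_q=\mu(q)$ for every squarefree $q$. By (\ref{num}),
$\sup|a_k|\leq1+0.052\sup|a_k|$. It follows that
\begin{equation}\label{ak}
|a_k|\leq1.06\ \mbox{ for all }k,\qquad a_k\geq0.94\ \mbox{ if }\mu(k)=1 .
\end{equation}

{\it Step 2. The cost of a gap.} For squarefree $q$ and real $t$ put
$$
f(x)=\frac{s(qx+t)+s(qx-t)}2,\qquad
H_q(t)=\mu(q)\sum_m\frac{a_{qm}}{m^3}(1-\cos^3mt).
$$
Since $u_{qm}(f)=\sigma_m\cos mt$, we have $|B(f,f,f)|=|1-H_q(t)|$. Thus
$H_q(t)\geq0$.

Let $\tau>0$, let $Y\geq1/\tau$ be an integer, and let $Q$ be the product of the
odd primes $\leq Y$. If $q$ is squarefree and prime to $Q$, then
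\begin{align}
\sum_{l\mid Q}l^{-3}H_{ql}(l\tau)
&=\mu(q)\sum_{k:\,(k,Q)=1}\frac{a_{qk}}{k^3}(1-\cos^3k\tau)\nonumber\\
&\leq1.06\Big(\frac32\tau^2+2\sum_{k>Y}k^{-3}\Big)\leq3\tau^2 .\label{sieve}
\end{align}

{\it Step 3. Filling the gap.} Let $0<t\leq1$. Let $\omega$ be the $\pi$-periodic
function equal to $\max(1-|y-\pi/2|/t,\,0)$ for $0\leq y\leq\pi$. Its Fourier
series is
$$
\omega(y)=\sum_{j\in\mathbb{Z}}(-1)^j\omega_j(t)e^{2ijy},\qquad
\omega_j(t)=\frac t\pi\left(\frac{\sin jt}{jt}\right)^2,\quad
\omega_0(t)=\frac t\pi .
$$
At least $1/t$ indices satisfy $|j|\leq1/t$, so
\begin{equation}\label{mass}
\sum_j\omega_j(t)^3\geq\pi^{-3}(\sin1)^6\,t^2 .
\end{equation}
Let $K$ be odd and not divisible by $q$. Put
$$
h(x)=\omega(qx)\cos Kx=\sum_j(-1)^j\omega_j(t)\cos(K+2qj)x .
$$
The frequencies $|K+2qj|$ are odd and distinct.

The function $f$ of Step 2 vanishes wherever $h\neq0$. So (\ref{B3}) applies to
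the functions $f+\epsilon_ih$, $i=1,2,3$, for any signs $\epsilon_i$. Averaging
over the four choices of signs with a given product removes the mixed terms and
gives $|B(f,f,f)\pm B(h,h,h)|\leq1$. Consequently
\begin{equation}\label{gain}
H_q(t)\geq|B(h,h,h)|=\left(\frac\pi4\right)^3
\Big|\sum_j(-1)^j\omega_j(t)^3\,b_{|K+2qj|}\Big| .
\end{equation}

{\it Step 4. Choice of the parameters.} Choose a finite set ${\cal L}$ of odd
squarefree integers with $\sum_{l\in{\cal L}}1/l>1500$, and let $N$ be its
largest element. For $l\in{\cal L}$ let $S_l$ be the set of $j\in\mathbb{Z}$ for
which $|1+2lj|$ is squarefree. On each half-line $S_l$ has natural density
$$
\rho_l=\prod_{p\nmid2l}(1-p^{-2})\geq8/\pi^2>3/4 .
$$
Approximating the function $(\sin y/y)^6$ by step functions shows that
$$
\sum_{j\in S_l}\omega_j(t)^3\Big/\sum_{j\in\mathbb{Z}}\omega_j(t)^3\to\rho_l
\qquad(t\to0).
$$
So we can fix $0<\tau\leq1/N$, and then an integer $J$, such that for every
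$l\in{\cal L}$ the indices $j\in S_l$ with $|j|\leq J$ contribute at least three
quarters of $\sum_j\omega_j(l\tau)^3$.

Apply the Lemma with $I=NJ$ and an integer $Y\geq1/\tau$. For $j\in S_l$ with
$|j|\leq J$ we have $\mu(K+2qlj)=1$. By (\ref{ak}),
$$
\chi(K)(-1)^jb_{K+2qlj}=a_{K+2qlj}\geq0.94 .
$$
Now use (\ref{gain}) with $ql$ and $l\tau$ in place of $q$ and $t$. The remaining
terms are bounded by (\ref{ak}), and (\ref{mass}) gives
$$
H_{ql}(l\tau)\geq\frac{(\sin1)^6}{64}
\left(\frac34\cdot0.94-\frac14\cdot1.06\right)(l\tau)^2\geq\frac{(l\tau)^2}{500}.
$$
Every $l\in{\cal L}$ divides $Q$, and all terms on the left of (\ref{sieve}) are
nonnegative. Therefore $\sum_{l\in{\cal L}}1/l\leq1500$. This contradicts the
choice of ${\cal L}$, so $g_3>\gamma_3$.

\section{Localized Detectors}

\subsection{Criterion of Locality}

Take $n$ particles of spin $1/2$ with the wave function
$$
\psi=\frac{|0\dots0\rangle+|1\dots1\rangle}{\sqrt2}\;
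\phi({\bf r}_1,\dots,{\bf r}_n).
$$
As in \cite{Vol}, detector $j$ occupies a region ${\cal O}_j$. Its observable is
the spin component along a unit vector, multiplied by the projection onto
${\cal O}_j$. Let $\vartheta_j$ and $\alpha_j$ be the polar and azimuthal angles
of this vector. The expectation of the product of the $n$ observables is
\begin{equation}\label{G}
G=g\left[\cos(\alpha_1+\dots+\alpha_n)\prod_j\sin\vartheta_j
+\frac{1+(-1)^n}2\prod_j\cos\vartheta_j\right],
\end{equation}
where
$$
g=\int_{{\cal O}_1\times\dots\times{\cal O}_n}|\phi|^2\,d{\bf r}_1\cdots d{\bf r}_n .
$$
Fix the regions. Call $G$ {\it local} if it is the expectation of a product of
$n$ real random variables bounded by 1, the $j$-th of which depends on the
settings only through $(\vartheta_j,\alpha_j)$. For equatorial directions and
$n\geq4$, Theorem 1 says that $G$ is local exactly when $g\leq\gamma_n$. For
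arbitrary directions we have the following.

\medskip
{\bf Theorem 5.} Let the directions range over the whole sphere. For odd
$n\geq5$, $G$ is local if and only if $g\leq\gamma_n$. For even $n\geq4$, $G$ is
local if $g\leq\gamma_n/(1+\gamma_n)$ and is not local if $g>\gamma_n$.

\medskip
{\bf Proof of Theorem 5.} Restriction to the equator shows that $g\leq\gamma_n$
is necessary. Let $\xi^{(j)}$ solve (\ref{main}) with $g=\gamma_n$. With
probability $g/\gamma_n$ use the variables $\xi^{(j)}_{\alpha_j}\sin\vartheta_j$.
If $n$ is even, use the variables $\cos\vartheta_j$ with probability $g$. With the
remaining probability use zero. Under the stated conditions the first two
probabilities add up to at most 1, and the mixture gives (\ref{G}).

\medskip
{\bf Remark 2.} Like the modified equation of \cite{Vol}, this criterion concerns
the product of all the outcomes. A test which also uses the correlations among
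fewer detectors, or the statistics of missed particles, is not covered by it.

\subsection{Noisy GHZ States}

Consider the mixture of the GHZ state, with weight $g$, and the maximally mixed
state. For equatorial measurements the product of all $n$ outcomes has
expectation $g\cos(\alpha_1+\dots+\alpha_n)$. The product over any nonempty proper
subset has expectation zero.

Our model has the same property, because any $n-1$ of the variables
(\ref{model}) are independent fair signs. So it reproduces the entire joint
distribution. Hence for $n\geq4$ the noisy GHZ state has a local hidden variable
model for all equatorial spin measurements if and only if $g\leq\gamma_n$.

\section{Conclusions}

For four or more particles the modified Bell equation has the exact threshold
(\ref{gamma}). The representation problem of \cite{Vol} is solved, for
continuous functions of a sum of angles, by the criterion (\ref{crit}). The
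formula (\ref{gamma}) is a strict lower bound for two and for three particles,
so it gives the threshold precisely when $n\geq4$.

Three questions are left open. The first is the value of $g_3$; our proof gives
no explicit lower bound for $g_3-\gamma_3$. The second is the gap in Theorem 5 for
even $n$, whose relative size is exponentially small in $n$. The third is the
threshold for the joint distribution under nonequatorial measurements, where
correlations among fewer than $n$ observers do not vanish.

\begin{thebibliography}{99}

\bibitem{Vol} I. V. Volovich, {\it Quantum information in space and time},
arXiv:quant-ph/0108073.

\bibitem{Bel} J. S. Bell, {\it On the Einstein Podolsky Rosen paradox},
Physics {\bf 1} (1964) 195.

\bibitem{Kri} J.-L. Krivine, {\it Constantes de Grothendieck et fonctions de type
positif sur les sph\`eres}, Adv. Math. {\bf 31} (1979) 16.

\bibitem{AGT} A. Ac\'{\i}n, N. Gisin and B. Toner, {\it Grothendieck's constant and
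local models for noisy entangled quantum states}, Phys. Rev. A {\bf 73} (2006)
062105.

\bibitem{PDQ} L. E. A. Porto, S. Designolle and M. T. Quintino, {\it Capibara.jl: A
user-friendly Julia package for two-qubit steering and Bell nonlocality},
arXiv:2612.28059.

\bibitem{Mer} N. D. Mermin, {\it Extreme quantum entanglement in a superposition of
macroscopically distinct states}, Phys. Rev. Lett. {\bf 65} (1990) 1838.

\bibitem{Zuk} M. \.Zukowski, {\it Bell theorem involving all settings of measuring
apparatus}, Phys. Lett. A {\bf 177} (1993) 290.

\bibitem{NLWZ} K. Nagata, W. Laskowski, M. Wie\'sniak and M. \.Zukowski,
{\it Rotational invariance as an additional constraint on local realism},
arXiv:quant-ph/0407232.

\bibitem{VP} T. V\'ertesi and K. F. P\'al, {\it More non-locality in the three-qubit
Greenberger--Horne--Zeilinger state}, arXiv:1108.1998.

\bibitem{DVP} S. Designolle, T. V\'ertesi and S. Pokutta, {\it Symmetric multipartite
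Bell inequalities via Frank--Wolfe algorithms}, arXiv:2310.20677.

\bibitem{BG} C. Branciard and N. Gisin, {\it Quantifying the nonlocality of GHZ
quantum correlations by a bounded communication simulation protocol},
arXiv:1102.0330.

\bibitem{Cai} J. Cai et al., {\it Generalized Mermin inequalities for benchmarking
large-scale GHZ states}, arXiv:2607.23574.

\bibitem{GT} B. Green and T. Tao, {\it Linear equations in primes},
Ann. of Math. {\bf 171} (2010) 1753.

\bibitem{GT2} B. Green and T. Tao, {\it The M\"obius function is strongly orthogonal
to nilsequences}, Ann. of Math. {\bf 175} (2012) 541.

\bibitem{GTZ} B. Green, T. Tao and T. Ziegler, {\it An inverse theorem for the Gowers
$U^{s+1}[N]$-norm}, Ann. of Math. {\bf 176} (2012) 1231.

\end{thebibliography}
\end{document}
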